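# On the Closed Critical Curves of the Total CR Twist in the 3-Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the closed critical curves of the total CR twist functional on generic transversal curves of the standard CR 3-sphere. The momentum of a closed critical curve with nonconstant twist is shown to have three distinct real eigenvalues. On the corresponding set of moduli, the period map is a real-analytic diffeomorphism onto an explicit planar region with two components. Closed critical curves with nonconstant twist therefore correspond bijectively to the rational points of this region. This proves and extends the statements for which Musso and Nicolodi gave experimental evidence.

*Key words:* CR 3-sphere; transversal curves; total CR twist; closed critical curves; period map; hyperelliptic integrals

## 1 Introduction

A curve of $\mathrm S^3\subset\mathbb C^2$ which is transversal to the contact distribution is called *generic* if it has no CR inflection points. Musso, Nicolodi and Salis [6] showed that such a curve has a natural parameter $s$ and is determined, up to CR automorphisms, by its bending $\kappa$ and its twist $\tau$. They also described the closed critical curves of $\int ds$, all of which have constant invariants.

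We are concerned with the total CR twist
$$\mathcal W(\gamma)=\int_\gamma\tau\,ds,$$
studied by Musso and Nicolodi in [5]. They put its Euler–Lagrange equations in Lax form and attached to each critical curve a momentum and a modulus $\mathbf c\in\mathbb R^2$. The critical curves with nonconstant periodic twist fall into three types, $\mathcal B_1'$, $\mathcal B_2'$ and $\mathcal B_3'$, according to whether the momentum has three distinct real eigenvalues, nonreal eigenvalues, or a multiple eigenvalue.

For curves of type $\mathcal B_1'$ whose modulus avoids an exceptional locus, Theorem C of [5] gives a parametrization, and closedness reduces to the rationality of two hyperelliptic integrals of genus two. The existence of solutions was examined numerically in [5, Section 6]. The experiments indicated that, on one of the two components of the set of moduli, the period map formed by these integrals is injective with open convex image. The image was not determined, and the closure problem for the types $\mathcal B_2'$ and $\mathcal B_3'$ was not treated.

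Our aim is to solve the closure problem for all critical curves, with no restriction on the modulus. The results are arranged as follows.

Section 2 recalls the material we need, treats curves with constant twist, and defines the period map. In Section 3 we prove Theorem A, which says that no curve of type $\mathcal B_2'$ is closed. Section 4 contains Theorem B: the period map has maximal rank everywhere, and no curve of type $\mathcal B_3'$ is closed. In Section 5 we prove Theorem C, according to which the period map is a diffeomorphism onto an explicit region $\Omega$. The convexity observed in [5] is also established there. Section 6 gives the classification, Theorem D, and shows that the wave numbers of closed critical curves are exactly the integers $n\ge10$.

The scheme of proving that a period map is nondegenerate and then examining its boundary values is well established. Classifications by rational periods are known for elastic curves [2], for the conformal arclength [3, 4], and for the CR strain of Legendrian curves [7]. In those problems the periods are elliptic integrals. To handle genus two, we combine linear relations among the periods with convexity arguments, in the spirit of the monotonicity criteria of Chicone [1] and Schaaf [8]. The sign argument in Section 3 is akin to the classical proof of the four-vertex theorem. From [5, 6] we use only the facts recalled at the beginning of Section 2.1. No proof relies on numerical experiments.

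## 2 Preliminaries

### 2.1 Critical curves

Equip $\mathbb C^3$ with $\langle y,z\rangle=i(\bar y_1z_3-\bar y_3z_1)+\bar y_2z_2$, and let $G\cong\mathrm{SU}(2,1)$ be its special unitary group. The 3-sphere is the set of null lines. By [6], a naturally parametrized generic transversal curve is $\gamma=[\mathcal F\mathbf e_1]$, where the frame $\mathcal F$ takes values in $G$, is unique up to a cube root of unity, and satisfies $\mathcal F'=\mathcal FK$. Here
$$K=\begin{pmatrix}i\kappa&-i&\tau\\0&-2i\kappa&1\\1&0&i\kappa\end{pmatrix},\qquad 
L=\begin{pmatrix}0&i\tau'+3(1-\kappa\tau)&2i\tau\\ \tau&0&\tau'+3i(1-\kappa\tau)\\3i&-i\tau&0\end{pmatrix}.$$
By [5, Theorem A and Lemma A3], $\gamma$ is critical for $\mathcal W$ if and only if $L'=[L,K]$, that is,
$$2\kappa\tau'+\tau\kappa'=0,\qquad \tau''=\tau^2-9\kappa(1-\kappa\tau).\tag{2.1}$$
The *momentum* $\mathfrak M=\mathcal FL\mathcal F^{-1}$ is then constant and selfadjoint. Its characteristic polynomial is $Q(\lambda)=\lambda^3+6a\lambda+b$, where
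$$a=\kappa\tau^2,\qquad b=3\tau'^2+27(1-\kappa\tau)^2-2\tau^3.\tag{2.2}$$

We call $(a,b)$ the *modulus*. In the notation of [5], $a=c_1$ and $b=27+3c_2$. Curves are *congruent* if they differ by a CR automorphism and a translation of $s$. We normalize $\mathcal F(0)=I$.

**Lemma 2.1.** *Let $\tau$ be periodic and nonconstant. Then $a\ne0$, so $\tau$ has no zeros. If $\tau<0$, then $b>0$. If $\tau>0$, then $a>0$, $b<27$ and $\tau^3\le9/4$.*

*Proof.* If $a=0$, then (2.1) gives $\kappa=0$ and $\tau''=\tau^2$, which has no nonconstant periodic solution. The case $\tau<0$ follows from (2.2). If $\tau>0$, at a maximum we have $\tau^2\le9\kappa(1-\kappa\tau)\le9/(4\tau)$. Thus $0<\kappa\tau<1$ there, and (2.2) gives the rest. ∎

### 2.2 The monodromy

Let $\tau$ have least period $T$, and let $M=\mathcal F(T)$ be the *monodromy*. It commutes with $\mathfrak M$. Since $\mathcal F(s+T)=M\mathcal F(s)$, the curve is closed if and only if $M$ has finite order. The *wave number* of a closed curve is its least period divided by $T$. It equals the order of $M$ modulo the center of $G$.

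Let $\mathfrak M\mathbf p=\lambda\mathbf p$, $\mathbf p\neq0$, and put $y=\mathcal F^{-1}\mathbf p$. Then $y'=-Ky$, $Ly=\lambda y$ and $y(T)=M^{-1}\mathbf p$. Set
$$\psi=y_3,\qquad\eta=iy_2,\qquad\Lambda=9(1-a/\tau)-\lambda\tau.$$
The equation $Ly=\lambda y$ amounts to $y_1=-\frac i3(\lambda\psi+\tau\eta)$ and
$$(\tau^2-3\lambda)\eta=(\Lambda-3i\tau')\psi,\qquad(6\tau+\lambda^2)\psi=(\Lambda+3i\tau')\eta.\tag{2.3}$$
From $y'=-Ky$ we get
$$\psi'=-i\kappa\psi+\tfrac i3(\lambda\psi+\tau\eta),\qquad\eta'=2i\kappa\eta-i\psi.\tag{2.4}$$
Define
$$f_\lambda=\kappa+\frac{3\tau-3a-\lambda^2}{3\lambda-\tau^2},\qquad g_\lambda=-2\kappa+\frac{\Lambda}{6\tau+\lambda^2}.$$
Substituting (2.3) into (2.4) yields two quadratures.

**Lemma 2.2.** *If $\tau^2-3\lambda$ has no zeros, then for a constant $c\neq0$*
$$\psi=c\sqrt{\tau^2-3\lambda}\;e^{-i\int_0^sf_\lambda},\qquad M\mathbf p=e^{i\int_0^Tf_\lambda}\,\mathbf p.$$
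*If $6\tau+\lambda^2$ has no zeros, then for a constant $c'\neq0$*
$$\eta=c'\sqrt{6\tau+\lambda^2}\;e^{-i\int_0^sg_\lambda},\qquad M\mathbf p=e^{i\int_0^Tg_\lambda}\,\mathbf p.$$

The first quadrature is that of [5, Theorem B]. We shall need both.

For $a\ne0$, the eigenspaces of $\mathfrak M$ are lines unless all four coefficients in (2.3) vanish. This forces $\tau'=0$, $\tau^3=-54$ and $a=3\tau$. The twist is then constant, and the modulus is the point $\mathbf c_*$ given by $a^3=-1458$, $b=216$.

### 2.3 Critical curves with constant twist

If $\tau$ is constant, so is $\kappa$. If $\kappa=0$, then $\tau=0$ and $K^3=-iI$, and the curve is not closed. Otherwise write $\tau=-9\kappa^2d$. Equation (2.1) becomes $9\kappa^3d(d-1)=1$, so these curves are parametrized by $d\ne0,1$. The eigenvalues of $K$ are $i\kappa(1-3w)$, where $w$ is a root of
$$P_d(w)=3w^3-3w^2-3dw+d^2+2d.$$
The discriminant of $P_d$ is $27d(1-d)(9d^2+15d+8)$. Hence the curve can close only if $0<d<1$, which we now assume.

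Then $\kappa,\tau<0$, and the roots satisfy $v_-<0<v<1<v_+$. The middle root $v$ runs bijectively over $(0,1)$, with
$$d=\tfrac12\Big(3v-2+\sqrt{4-12v+21v^2-12v^3}\Big).\tag{2.5}$$
Since $P_d(d)=d(1-d)(2-3d)$ and $P_d(2/3)=d^2-4/9$, the numbers $v-d$, $\frac23-v$ and $\frac23-d$ have the same sign. For $0\le v\le1$ put
$$\varrho=1+4d,\qquad X(v)=\frac{3v-1}{3\sqrt\varrho},\qquad\varphi(v)=\sqrt{1+\frac{v(2-3v)}{\varrho}}.\tag{2.6}$$
We have $v_+-v_-=\varphi\sqrt\varrho$. The eigenvalues of $K$ are therefore $i\omega X$ and $i\omega X_\pm$, where
$$\omega=3|\kappa|\sqrt\varrho,\qquad X_\pm=\tfrac12(-X\pm\varphi).$$
Linearizing (2.1) with $a$ fixed shows that $\omega$ is the frequency of small oscillations of the twist. The curve is closed if and only if $X/\varphi$ is rational.

**Lemma 2.3.** *The function $X$ increases strictly from $-1/3$ to $2/(3\sqrt5)$, and $X(2/3)=1/\sqrt{33}$. The function $X/\varphi$ increases strictly from $-1/3$ to $1/3$.*

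*Proof.* Let
$$R=2d+2-3v>0,\qquad A=d+2v-3v^2,\qquad D=2d^2+v+2.$$
Denote $d/dv$ by a dot. Using $P_d(v)=0$, we find
$$\dot d=\frac{3A}R,\qquad\dot X=\frac{D}{R\varrho^{3/2}},\qquad\Big(\frac X\varphi\Big)^{\!\cdot}=\frac{D/R+1/3}{\varphi^3\varrho^{3/2}}.\tag{2.7}$$
The last two expressions are positive. The stated values follow from (2.5) and (2.6). ∎

The matrices $K$ and $L$ commute. By (2.4), the eigenvalue of $L$ associated with a root $w$ is $\lambda(w)=3\kappa\big(3w+\frac d{1-w}\big)$. Thus
$$\lambda(v)<0,\qquad\lambda(v_+)-\lambda(v_-)=9|\kappa|(v_+-v_-)\frac{d-v}{1-d}.\tag{2.8}$$

### 2.4 The period map

The roots of $Q$ are all real if and only if $32a^3+b^2\le0$. For a nonconstant periodic twist, Lemma 2.1 then gives $a<0$ and $\tau<0$. Put $m=-a$, $\nu=m^3$ and $x=\tau/a>0$. Equation (2.2) becomes
$$3m^2x'^2=b-V(x),\qquad V(x)=27(1-1/x)^2+2\nu x^3.$$
On $(0,\infty)$ the function $V$ has a single critical point, a nondegenerate minimum $x_0=1/u_0<1$. We have
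$$\nu=9u_0^4(u_0-1),\qquad V(x_0)=9(u_0-1)(5u_0-3),\tag{2.9}$$
$$32\nu-V(x_0)^2=9(u_0-1)(u_0-3)^2(32u_0^2-33u_0+9).\tag{2.10}$$

Consider the region
$$\mathcal R=\{(m,b): m>0,\ V(x_0)\le b\le\sqrt{32\nu}\}.$$
Each of its points determines one congruence class of critical curves with negative twist. The lower boundary consists of the curves of Section 2.3, with $d=1-x_0$. It meets the upper boundary only at $\mathbf c_*$. The other points of the upper boundary give the curves of type $\mathcal B_3'$. The interior $\mathcal B_1$ gives the curves of type $\mathcal B_1'$. It has two components: $\mathcal B_1^-$, where $\nu<1458$, and $\mathcal B_1^+$, where $\nu>1458$.

On $\mathcal R$ the roots of $Q$ are $\lambda_1<0<\lambda_2\le\lambda_3$. Choose $s=0$ at a minimum of $x$, and set $T=2\pi/\omega$ on the lower boundary. Then $T$, $M$ and $\mathfrak M$ are continuous on $\mathcal R$ and analytic on $\mathcal B_1$.

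Away from $\mathbf c_*$, let $\mu_j$ be the eigenvalue of $M$ on the line $\ker(\mathfrak M-\lambda_j)$. It is continuous. It has modulus one, since on $\mathcal B_1$ these lines are not null. On the upper boundary $\mu_2=\mu_3$. At $\mathbf c_*$ the function $\mu_1$ is still continuous and the other two eigenvalues of $M$ coincide, so $\mu_2$ and $\mu_3$ extend continuously.

Since $\mathcal R$ is simply connected, $\mu_j=e^{2\pi iq_j}$ with continuous real functions $q_j$. By (2.8) we can normalize them so that
$$q_1=X,\qquad\{q_2,q_3\}=\{X_-,X_+-1\},\qquad q_2-q_3=|\varphi-1|\tag{2.11}$$
on the lower boundary. Then $q_1+q_2+q_3=-1$ on $\mathcal R$, and $q_2=q_3$ on the upper boundary.

**Definition 2.4.** The *period map* is $\Theta=(\xi,\zeta)=(q_1,\,q_2-q_3):\mathcal R\to\mathbb R^2$.

A curve of type $\mathcal B_1'$ is closed if and only if $\Theta\in\mathbb Q^2$. By Lemma 2.2, the integrals $\mathfrak P_j$ of [5] agree with the $q_j$ modulo $\mathbb Z$ wherever they are defined.

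## 3 Critical curves whose momentum has nonreal eigenvalues

**Theorem A.** *The monodromy of a critical curve of type $\mathcal B_2'$ has an eigenvalue off the unit circle. In particular, the curve is not closed.*

*Proof.* Write the roots of $Q$ as $-r$, $\lambda$, $\bar\lambda$, with $\lambda=r/2+i\sigma$ and $\sigma>0$. Then $|\lambda|^2=r^2+6a$ and $b=r|\lambda|^2$. Moreover,
$$\operatorname{Im}f_\lambda=\sigma\frac{r\tau^2-9\tau-9a-3r^2}{|\tau^2-3\lambda|^2},\qquad
\operatorname{Im}g_\lambda=\sigma\frac{|\lambda|^2\tau-6\tau^2-9r(1-a/\tau)}{|6\tau+\lambda^2|^2}.\tag{3.1}$$
The first quadrature of Lemma 2.2 always applies. The second applies when $\tau<0$, because then $r>0$ and $\lambda^2\notin\mathbb R$.

Suppose that the eigenvalue of $M$ on $\ker(\mathfrak M-\lambda)$ has modulus one. Then $\operatorname{Im}f_\lambda$ has mean zero, and so does $\operatorname{Im}g_\lambda$ if $\tau<0$.

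**Case I: $\tau>0$.** Lemma 2.1 gives $a>0$, $r<3$ and $\tau<3$. Hence $\operatorname{Im}f_\lambda<0$, a contradiction.

**Case II: $\tau<0<a$.** Then $\operatorname{Im}g_\lambda<0$, a contradiction.

**Case III: $\tau<0$ and $a<0$.** The vector $y$ of Section 2.2 is null, because $\lambda\notin\mathbb R$. Since $K$ is skew-adjoint,
$$\langle y,Ky\rangle'=\langle y,K'y\rangle=-i\big(\tau'|\psi|^2+3\kappa'|\eta|^2\big).$$
By our assumption $\langle y,Ky\rangle$ has period $T$. Therefore
$$\int_{-T/2}^{T/2}\tau'|\psi|^2ds=6\int_{-T/2}^{T/2}\frac a{\tau^3}\,\tau'|\eta|^2ds.\tag{3.2}$$
Place $s=0$ at a minimum of $\tau$. Then $\tau$ is even and $\tau'>0$ on $(0,T/2)$. The functions
$$\alpha(s)=\int_0^s\operatorname{Im}f_\lambda,\qquad\beta(s)=\int_0^s\operatorname{Im}g_\lambda$$
are odd and vanish at $T/2$.

For $\tau<0$, the first numerator in (3.1) is strictly decreasing in $\tau$, and the second is strictly increasing. It follows that $\alpha>0>\beta$ on $(0,T/2)$. By Lemma 2.2,
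$$|\psi|^2=|c|^2|\tau^2-3\lambda|e^{2\alpha},\qquad|\eta|^2=|c'|^2|6\tau+\lambda^2|e^{2\beta}.$$
Thus $|\psi(s)|>|\psi(-s)|$ and $|\eta(s)|<|\eta(-s)|$ for $0<s<T/2$. As $a/\tau^3>0$, the left side of (3.2) is positive and the right side is negative. This contradiction proves the theorem. ∎

## 4 The differential of the period map

**Theorem B.** *The period map has rank two at every point of $\mathcal B_1$. The monodromy of a critical curve of type $\mathcal B_3'$ is not diagonalizable, so such a curve is not closed.*

*Proof.* We proceed in four steps. The first two reduce both assertions to the positivity of a symmetric $2\times2$ matrix, and the last two establish that positivity. Throughout, $V(x_0)<b\le\sqrt{32\nu}$.

**Step 1. Relations among the periods.**

Let $x_-<x_+$ be the positive solutions of $V=b$, and put $\Pi=(x_+-x)(x-x_-)$. Then $x^2(b-V)=\Pi\,C$, where $C=\sum_{k=0}^3C_kx^k$. Comparing coefficients gives
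$$\begin{gathered}C_3=2\nu,\qquad C_2=2\nu(x_++x_-),\qquad C_1=2\nu(x_+^2+x_+x_-+x_-^2),\\ C_0=\frac{27}{x_+x_-},\qquad\frac{C_1}{C_0}=\frac1{x_+}+\frac1{x_-}-2.\end{gathered}\tag{4.1}$$
For $f$ analytic near $[x_-,x_+]$, define
$$I[f]=2\int_{x_-}^{x_+}\frac{f\,dx}{\sqrt{b-V}}=\oint\frac{f\,dx}{\sqrt{b-V}},\qquad N[f]=\partial_bI[f]=-\frac12\oint\frac{f\,dx}{(b-V)^{3/2}}.$$
The contour surrounds the interval, and $f$ is held fixed in the differentiation. For real $k$, write $I_k=I[x^k]$ and $N_k=N[x^k]$.

We have $I[f]=2N[(V-b)f]$. Integration by parts gives $I[f_x]=N[fV_x]$. Hence
$$(k+1)I_k=54(N_{k-1}-N_{k-2})+6\nu N_{k+3},\tag{4.2}$$
$$(k+2)I_k=2(27-b)N_k-54N_{k-1}+10\nu N_{k+3}.\tag{4.3}$$
Eliminating $N_{k+3}$, we obtain
$$(2k-1)I_k=6(b-27)N_k+432N_{k-1}-270N_{k-2}.\tag{4.4}$$
Eliminating $I_k$ for $k=-1,-2,0,1$, we obtain
$$9(N_{-3}-N_{-2})=\nu N_2,\qquad27N_{-3}=(27-b)N_{-2}+5\nu N_1,\tag{4.5}$$
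$$(27-b)N_0=81N_{-1}-54N_{-2}+\nu N_3,\qquad(54-2b)N_1=135N_0-81N_{-1}-\nu N_4.\tag{4.6}$$
In particular,
$$bN_{-2}=\nu(5N_1-3N_2).\tag{4.7}$$

Finally, set
$$Y=N_0-N_{-1},\qquad Z=3N_{-1}-2N_{-2},\qquad U=9Y-4Z,\qquad\delta=\sqrt{2\nu-b^2/16},$$
and
$$\mathcal H=\begin{pmatrix}9Y+\frac b4N_1&\delta N_1\\ \delta N_1&U-\frac b4N_1\end{pmatrix}.$$
Then $\det\mathcal H=9YU-N_1(2\nu N_1+bZ)$.

**Step 2. Reduction to the matrix $\mathcal H$.**

**Lemma B1.** *On $\mathcal B_1$,*
$$2\pi\sum_j\lambda_j\,dq_j=-3\sqrt3\,m\,(54Y\,dm+mN_1\,db),$$
$$2\pi\sum_j\lambda_j^2\,dq_j=3\sqrt3\,\big(6(2\nu N_1+bZ)\,dm+mU\,db\big).$$

*Proof.* Differentiation with respect to the modulus gives
$$dM\,M^{-1}=\int_0^T\mathcal F\,dK\,\mathcal F^{-1}ds+(\mathcal FK\mathcal F^{-1})(T)\,dT.$$
Multiply by $\mathfrak M^k$ and take the trace. Since $M$ and $\mathfrak M$ are simultaneously diagonalizable,
$$2\pi i\sum_j\lambda_j^k\,dq_j=\int_0^T\operatorname{tr}(L^kdK)\,ds+\operatorname{tr}(L^kK)(T)\,dT.$$
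Put $\Psi=18+\frac b3-36a\tau^{-1}+6a^2\tau^{-2}-\frac13\tau^3$. From the expressions for $K$ and $L$,
$$\operatorname{tr}(LK)=3i\tau,\qquad\operatorname{tr}(L\,dK)=3i\,d\tau,$$
$$\operatorname{tr}(L^2K)=i\Psi,\qquad\operatorname{tr}(L^2dK)=i\Psi_\tau\,d\tau+i(6a\tau^{-2}-18\tau^{-1})\,da.$$
Next, $\int_0^T\tau^kds=(-1)^k\sqrt3\,m^{k+1}I_k$ and $\partial_\nu I_k=-2N_{k+3}$. By (4.2), a Laurent polynomial $h(\tau)$ whose coefficients are held fixed satisfies
$$d\int_0^Th\,ds=\sqrt3\,\big(54N[(x^{-1}-x^{-2})h]\,dm+mN[h]\,db\big).$$
Taking $h=3\tau$ proves the first formula.

For the second, take $h=\Psi$. The coefficient of $db$ is $\sqrt3\,mN[\Psi]$, and $N[\Psi]=3U$ by the first relation in (4.6). The coefficient of $dm$ is $\sqrt3$ times
$$(972+18b)(N_{-1}-N_{-2})-1944(N_{-2}-N_{-3})+324(N_{-3}-N_{-4})+18\nu(N_2-N_1)+6I_{-2}-18I_{-1}.$$
Replace $I_{-2}$ using (4.2), $I_{-1}$ using (4.3), and $N_{-3}-N_{-2}$ using (4.5). The expression becomes $18b(3N_{-1}-N_{-2})+54\nu(N_2-N_1)$. By (4.7), this equals $18(2\nu N_1+bZ)$. ∎

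Assume for the moment that $\mathcal H$ is positive definite. The wedge product of the two forms in Lemma B1 is a nonzero multiple of $\det\mathcal H\,dm\wedge db$. Hence $\Theta$ has rank two.

Now fix $m$ with $\nu\ne1458$, and let $b$ increase to $\sqrt{32\nu}$. Lemma B1, together with $\sum dq_j=0$ and $Q'(\lambda_j)d\lambda_j=-db$, gives
$$2\pi\,\frac{dq_j}{d\lambda_j}=-3\sqrt3\,m\,(U-m\lambda_jN_1).$$
In the limit $q_2=q_3$ and $m\lambda_2=m\lambda_3=b/4$. So $(\mu_3-\mu_2)/(\lambda_3-\lambda_2)$ tends to a nonzero multiple of $\mathcal H_{22}>0$.

The eigenspaces of $\mathfrak M$ are lines, so $M=p(\mathfrak M)$ for a unique polynomial $p$ of degree at most two, which depends continuously on the modulus. We have just shown that $p'(\lambda_2)\ne0$ on the upper boundary. There $\mathfrak M$ has a nontrivial Jordan block, and hence so does $M$.

It remains to prove that $\mathcal H>0$.

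**Step 3. The signs of some of the $N_k$.**

Put $G_f=fx^3C^{-3/2}$. Let $\ell$ be its *chord*, the affine function which agrees with it at $x_\pm$. Expanding the contour to infinity shows that $\oint\ell\,\Pi^{-3/2}dx=0$. Therefore
$$N[f]=\int_{x_-}^{x_+}(\ell-G_f)\,\Pi^{-3/2}dx.\tag{4.8}$$

**Lemma B2.** $N_1>0$.

*Proof.* Let $E=\sqrt{x_+/x_-}$, $H=E+1/E$, $\varepsilon=E^{-2}$ and $z=\sqrt{x_+x_-}/x\in[1/E,E]$. By (4.1), $C/x^2$ is a positive constant multiple of
$$J(z)=z^{-1}+H+(H^2-1)z+kEz^2,\qquad\text{with}\quad k>1+\frac{\varepsilon^2}{1+\varepsilon}.$$
A function lies below its chord in $x$ if and only if its quotient by $x$ lies below its chord in $1/x$. By (4.8), it suffices to show that $J^{-3/2}$, which is not affine, lies below its chord in $z$.

We have $J''>0>J'''$ and $J'\ge J'(1/E)=1+\varepsilon+2k>0$. The second derivative of $J^{-3/2}$ has the sign of $\frac52J'^2-JJ''$, which is increasing. So $J^{-3/2}$ is first concave and then convex, either part being possibly empty. Such a function lies below its chord provided that its initial slope does not exceed the slope of the chord.

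This condition reads $\frac32\alpha\ge1-\rho^{3/2}$, where $\rho=J(1/E)/J(E)$ and $\alpha=(E-1/E)J'(1/E)/J(1/E)$. Explicitly,
$$\alpha=\frac{(1-\varepsilon)(1+\varepsilon+2k)}{3+2\varepsilon+\varepsilon^2+k\varepsilon},\qquad1-\rho=\frac{(1-\varepsilon)(1+\varepsilon^2+k+k\varepsilon)}{1+k+2\varepsilon+3\varepsilon^2}.$$
If $\varepsilon\le1/5$, then, since $\alpha$ increases with $k$,
$$\alpha\ge\frac{3-2\varepsilon-\varepsilon^2}{3+3\varepsilon+\varepsilon^2}\ge\frac{64}{91}>\frac23,$$
and the condition holds.

If $\varepsilon\ge1/5$, note that $\alpha-(1-\rho)$ is a positive multiple of
$$S(k)=(2+\varepsilon)k^2+(2\varepsilon^2-\varepsilon)k-2-\varepsilon+\varepsilon^3.$$
Here $S(1)\ge2\varepsilon^2-\varepsilon$, and $S'\ge4$ on $[1,\infty)$. Hence $S(k)\ge\varepsilon\big(2\varepsilon-1+\frac{4\varepsilon}{1+\varepsilon}\big)>0$. It follows that $\frac32\alpha>\frac32(1-\rho)\ge1-\rho^{3/2}$. ∎

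**Lemma B3.** *Let $b<216$. Then $x_-\ge1/3$. If moreover $N_0>0$, then $N_{-2}<0$.*

*Proof.* By (2.9), $x_0>1/3$. Since $V(1/3)=108+2\nu/27\ge\sqrt{32\nu}\ge b$, we get $x_-\ge1/3$.

If $b\ge16$, then $V(1)=2\nu\ge b^2/16\ge b$, so $x_+\le1$. If $b\le27$, then $|1-1/x_\pm|\le1$. In both cases $1/x_--1/x_+\le2$. By (4.1), the quantities $w_k=C_kx^k$ then satisfy
$$w_1\le2w_0,\qquad w_3\le w_1,\qquad w_2^2\le\tfrac43w_1w_3\qquad\text{on }[x_-,x_+].$$

Let $\theta=x\,d/dx$ and $W=C^{3/2}/x$. Then
$$\frac{4C^2}{3W}\,\theta(\theta-2)W=4w_0^2+2w_0(w_1+w_3)-w_1^2-2w_1w_2+2w_1w_3+6w_2w_3+7w_3^2.$$
The right side is at least $w_1(w_1-2w_2+3w_3)>0$. Thus $W$ is a strictly convex function of $x^2$.

Let $\alpha+\beta x^2$ agree with $W$ at $x_\pm$. Since $W/x^2=(C/x^2)^{3/2}$ is strictly decreasing, $\alpha>0$. For $f=\alpha x^{-2}+\beta$, the function $G_f=(\alpha+\beta x^2)/W$ exceeds its chord $1$ in the interior. By (4.8),
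$$\alpha N_{-2}+\beta N_0<0.$$
This proves the claim if $\beta\ge0$.

If $\beta<0$, take $f=x^{-2}$, so that $G_f=1/W$. Then $G_f(x_+)>G_f(x_-)$, while $G_f/x$ is decreasing. The monomial $cx^\vartheta$ agreeing with $G_f$ at $x_\pm$ therefore has $0<\vartheta<1$, and lies above the chord. Since $\log C$ is convex in $\log x$, we have $G_f\ge cx^\vartheta$. Again (4.8) gives $N_{-2}<0$. ∎

**Step 4. Positivity of $\mathcal H$.**

By Lemma B3, the next two lemmas cover all cases.

**Lemma B4.** *If $N_{-2}<0<N_0$, then $\mathcal H>0$.*

*Proof.* For $k\ll0$ the function $G_{x^k}$ is strictly convex, so $N_k>0$. Hence $N_k$ vanishes at points $k_1<-2<k_2<0$.

Let $f_k$ be $x^k$ minus the combination of $x^{k_1}$ and $x^{k_2}$ which agrees with it at $x_\pm$. Then
$$N_k=-\int_{x_-}^{x_+}f_k\,(b-V)^{-3/2}dx,\qquad(\theta-k_1)(\theta-k_2)f_k=(k-k_1)(k-k_2)x^k.$$
The operator $(\theta-k_1)(\theta-k_2)$ annihilates a positive function, so its Dirichlet Green function is negative. Consequently
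$$N_k=(k-k_1)(k-k_2)\int x^k\,d\mu$$
for a positive measure $\mu$ independent of $k$. In particular $N_1,\dots,N_4>0$, and the Cauchy–Schwarz inequality gives
$$N_1N_3\ge\tfrac{15}{16}\cdot\tfrac34\,N_2^2,\qquad N_2N_4\ge\tfrac{24}{25}\cdot\tfrac89\,N_3^2.$$
By (4.7), $N_2\ge\frac53N_1$. Therefore
$$N_4\ge N_3\ge\tfrac{75}{64}N_2\ge\tfrac{125}{64}N_1.\tag{4.9}$$

Solving (4.6) for $N_0$ and $N_{-1}$, we find
$$81(108+b)Y=(54+b)\big[(54-2b)N_1+\nu N_4\big]+54\nu N_3-2916N_{-2},$$
$$27(108+b)U=(54+7b)\big[(54-2b)N_1+\nu N_4\big]+702\nu N_3+(216b-14580)N_{-2}.$$
By (4.7), $216bN_{-2}=-648\nu(N_2-\frac53N_1)$. Together with (4.9), this shows that
$$702\nu N_3+216bN_{-2}\ge702\cdot\tfrac{125}{64}\,\nu N_1.$$
Using (4.9), $N_{-2}<0$ and $\nu=b^2/32+\delta^2/2$, we obtain
$$\frac{\mathcal H_{11}}{N_1}\ge\frac{11664+756b+b^2}{36(108+b)}+\frac\nu5\ge3+\frac{\delta^2}{10},$$
$$\frac{\mathcal H_{22}}{N_1}\ge1-\frac b6-\frac{65b^2}{108(108+b)}+\frac\nu2\ge1-\frac b6+\frac{b^2}{100}+\frac{\delta^2}4\ge\frac3{10}+\frac{\delta^2}4.$$
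Hence $\det\mathcal H/N_1^2\ge\frac9{10}-\frac{11}{50}\delta^2+\frac1{40}\delta^4>0$. ∎

**Lemma B5.** *If $b\ge216$, or if $b<216$ and $N_0\le0$, then $\mathcal H>0$.*

*Proof.* Put $\beta=b/9$ and $u=1/x$. For a polynomial $p(u)$, write $\langle p\rangle=\frac1{54}I[x\,p(1/x)]$. On the interval of integration $3(u-1)^2\le\beta$. Consider the following linear system, depending on a real parameter $t$:
$$\begin{aligned}8n_0-5n_{-1}&=S_1:=\langle1\rangle-(\beta-3)t,\\(\beta-3)n_0+8n_{-1}-5n_{-2}&=S_2:=-\langle u\rangle,\\3(\beta-3)n_{-1}+(5\beta+9)n_{-2}&=S_3:=\tfrac{25}9\nu t-9\langle u^2\rangle.\end{aligned}\tag{4.10}$$
By (4.4) with $k=1,0,-1$ and by (4.5), it is solved by $n_k=N_k$ when $t=N_1$. Its determinant is $\Delta=(5\beta+1)(5\beta+81)>0$.

Define $Y(t)$, $U(t)$ and $\mathcal H(t)$ by replacing $(N_1,N_0,N_{-1},N_{-2})$ with $(t,n_0,n_{-1},n_{-2})$. Then $\mathcal H(t)=\mathcal H(0)+t\mathcal K$ for a symmetric matrix $\mathcal K$, and $\mathcal H=\mathcal H(N_1)$. Solving (4.10) gives
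$$\begin{aligned}\Delta\,n_0&=(55\beta+27)S_1+5(5\beta+9)S_2+25S_3,\\
\Delta\,Y(t)&=\beta(5\beta+49)S_1-3(5\beta+9)S_2-15S_3,\\
\Delta\,U(t)&=(129\beta^2+225\beta-108)S_1-(807\beta+531)S_2+(40\beta-223)S_3.\end{aligned}\tag{4.11}$$

We first check that the diagonal matrix $\mathcal H(0)$ is positive definite. Clearly $Y(0)>0$. From $u^2\le\beta/3+2u-1$ we get
$$\Delta\,U(0)\ge\big\langle9\beta^2+585\beta-108+(87\beta+531)u+2007u^2\big\rangle.$$
This is positive, because at each point either $u\ge1/2$ or $\beta\ge3/4$.

**Case I: $\beta\ge24$.** Let $u_-<0$ and $u_+\ge3$ be the solutions of $(u-1)(5u-3)=\beta$, and put $\nu_\pm=9u_\pm^4(u_\pm-1)$. By (2.9), $\nu_-<0<\nu<\nu_+$.

With $\beta$ fixed, regard $\mathcal K_{11}$, $\mathcal K_{22}$ and $\delta^2$ as affine functions of $\nu$. At $\nu=\nu_\pm$, the $t$-derivative of the solution of (4.10) is $(u,u^2,u^3)$ with $u=u_\pm$. Hence, at these two values,
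$$\mathcal K_{11}=\tfrac94(u-1)(u-3),\qquad\mathcal K_{22}=\tfrac14(u-3)(32u^2-33u+9).$$
By the polynomial identity (2.10), $\det\mathcal K=\mathcal K_{11}\mathcal K_{22}-\delta^2$ vanishes at $\nu_\pm$.

By (4.11), $\mathcal K_{11}$ is strictly decreasing in $\nu$ and $\mathcal K_{22}$ is strictly increasing. So $\det\mathcal K$ is a strictly concave quadratic polynomial, positive on $(\nu_-,\nu_+)$. Also $\mathcal K_{11}>\mathcal K_{11}|_{\nu_+}\ge0$. Thus $\mathcal K>0$, and Lemma B2 gives $\mathcal H>0$.

**Case II: $\beta<24$ and $N_0\le0$.** By (4.11), $\Delta\,n_0=Bt-\langle p\rangle$, where
$$p=225u^2+(25\beta+45)u-55\beta-27,$$
$$B=\tfrac{625}9\nu-(\beta-3)(55\beta+27)\ge\tfrac{625}{18}\delta^2+120\beta^2+138\beta+81.$$
Hence $0<N_1\le t_*:=\langle p\rangle/B$. Positive definite matrices form a convex set, so it suffices to prove $\mathcal H(t_*)>0$. At $t_*$ we have $n_0=0$, and the first two equations of (4.10) give
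$$\mathcal H_{11}(t_*)=\tfrac95\langle1\rangle+\tfrac9{20}(\beta+12)t_*,\qquad25\,\mathcal H_{22}(t_*)=\langle41+40u\rangle-\big(\tfrac{389}4\beta-123\big)t_*.$$

Let $k=\min\{\frac34(\beta+8),\frac58(\beta+12)\}$. We claim that $p\le k(41+40u)$ on the interval of integration. The difference $k(41+40u)-p$ is concave in $u$ and positive at $u=0$, so it suffices to test it at an upper bound for $u$.

If $\beta=3w^2\le12$ with $w>0$, we test at $u=1+w$. The difference is
$$15(w-\tfrac32)^2(w+3)+\tfrac34(63w^2-205w+189)>0.$$
If $\beta\ge12$, Lemma B3 allows us to test at $u=3$. The difference is $\frac{805}8(\beta+12)-20\beta-2133>0$.

The claim gives $\langle41+40u\rangle\ge Bt_*/k$. Furthermore,
$$120\beta^2+138\beta+81-\tfrac34(\beta+8)\big(\tfrac{389}4\beta-123\big)\ge47\beta^2-354\beta+819>0.$$
It follows that
$$\mathcal H_{22}(t_*)>\frac{25\,\delta^2t_*}{18k}\ge\frac{20\,\delta^2t_*}{9(\beta+12)}.$$
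Thus both diagonal entries of $\mathcal H(t_*)$ are positive, and their product exceeds $\delta^2t_*^2$. ∎

We have shown that $\mathcal H>0$ in all cases, and Theorem B follows. ∎

## 5 The image of the period map

With $X$ and $\varphi$ as in (2.5) and (2.6), define $\Phi:[-1/3,1/3]\to\mathbb R$ by
$$\Phi(X(v))=|\varphi(v)-1|\quad(0\le v\le1),\qquad\Phi(\xi)=1-3\xi\quad\Big(\frac2{3\sqrt5}\le\xi\le\frac13\Big).$$
By Lemma 2.3, $\Phi$ is well defined and continuous. It vanishes exactly at $-1/3$, $1/\sqrt{33}$ and $1/3$. Let
$$\Omega=\{(\xi,\zeta): |\xi|<1/3,\ 0<\zeta<\Phi(\xi)\}.$$
Denote by $\Omega_-$ and $\Omega_+$ its components, on which $\xi<1/\sqrt{33}$ and $\xi>1/\sqrt{33}$, respectively.

**Theorem C.** *The period map is a real-analytic diffeomorphism of $\mathcal B_1$ onto $\Omega$, and maps $\mathcal B_1^\pm$ onto $\Omega_\pm$.*

*Proof.* **Step 1. The two ends of $\mathcal R$.**

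On $\mathcal R$ we have $2m\le\lambda_j^2\le8m$ for $j=1,3$. By (4.1), $C\ge C_0$ and $C\ge2\nu x_+^2x$. Hence
$$0<-\int_0^T\kappa\,ds=2\sqrt3\int_{x_-}^{x_+}\frac{dx}{x\sqrt{\Pi C}}\le\frac{2\pi}3,\qquad T=2\sqrt3\,m\int_{x_-}^{x_+}\frac{x\,dx}{\sqrt{\Pi C}}\le2\pi\sqrt{\frac3{2mx_+}}.\tag{5.1}$$
The limits below are uniform in $b$.

Let $m\to0$. Then $b\to0$, $x_\pm\to1$ and $C\to27$. Thus $T\to0$ and $\int_0^T\kappa\,ds\to-2\pi/3$. For $j=1,3$ the first quadrature applies, and $f_{\lambda_j}-\kappa=O(\sqrt m)$. So $\mu_1,\mu_3\to e^{-2\pi i/3}$. The sets $\mathcal R\cap\{m<m_0\}$ are connected, so $\Theta$ has a limit. By (2.11), this limit is $(-1/3,0)$.

Let $m\to\infty$. By (2.9), $mx_+\ge mx_0\to\infty$, so $T\to0$. By (2.2),
$$|\tau|\le\sqrt{2m},\qquad 9|1-a/\tau|\le\sqrt{3b}=O(m^{3/4}).$$
For $j=1,3$ and large $m$, we therefore have $6\tau+\lambda_j^2\ge m$, and $g_{\lambda_j}+2\kappa$ is bounded. By Lemma 2.2 and connectedness,
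$$q_j=-\frac1\pi\int_0^T\kappa\,ds+l_j+o(1),\qquad j=1,3,$$
with fixed integers $l_j$. By (5.1), $\Theta$ is bounded. Moreover $q_1-q_3$ tends to an integer, which is $1$ by (2.11). Since $2(q_1-q_3)=1+3\xi+\zeta$, all limit values of $\Theta$ lie on the line $\zeta=1-3\xi$.

**Step 2. A covering argument.**

Let $\Sigma_-$ be the union of the line $\zeta=0$ and the graph of $\Phi$ over $[-1/3,1/\sqrt{33}]$. Let $\Sigma_+$ be the union of the lines $\zeta=0$ and $\zeta=1-3\xi$ and the graph of $\Phi$ over $[1/\sqrt{33},2/(3\sqrt5)]$. Except at its right endpoint, the latter graph lies below the second line, because on it $q_1-q_3=1-(X_+-X)<1$.

Thus $\Omega_\pm$ is the only bounded component of $\mathbb R^2\setminus\Sigma_\pm$. It is simply connected, and every point of $\Sigma_\pm$ lies in the closure of an unbounded component.

By Step 1 and Section 2.4, the restriction of $\Theta$ to $\mathcal B_1^\pm$ is bounded, and its limit values along sequences leaving every compact subset of $\mathcal B_1^\pm$ lie in $\Sigma_\pm$. By Theorem B, it is a local diffeomorphism. Over each component of $\mathbb R^2\setminus\Sigma_\pm$ it is therefore proper, and so is either a covering or has empty preimage.

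By boundedness, the image misses the unbounded components. Being open, it also misses $\Sigma_\pm$. Hence $\Theta:\mathcal B_1^\pm\to\Omega_\pm$ is a connected covering of a simply connected domain, and so is a diffeomorphism. ∎

**Proposition 5.1.** *The domain $\Omega_-$ is convex.*

*Proof.* It suffices to show that $\varphi^2=1+\frac1{3\varrho}-3X^2$ is a concave function of $X$ for $0\le v\le2/3$. From (2.7),
$$\frac{d^2(\varphi^2)}{dX^2}=\frac{4\varrho}{D^2}\Big[R(6v-2)-3A\Big(1-\frac{2A}\varrho\Big)+\frac{A(12dA+R)}D\Big]-6.$$
Substituting $d=\frac32v^2$ and $d=v$ in $P_d(v)$ shows that
$$\tfrac32v^2\le d\le v\qquad(0\le v\le2/3).\tag{5.2}$$
Hence $0\le A\le3/4$, $2A\le\varrho$, $R\le2-v$ and $D\ge2+d+2d^2$. It follows that
$$\frac\varrho{D^2}\le\frac{1+4d}{4+4d+9d^2}\le\frac38,\qquad\frac{A(12dA+R)}D\le\frac34\cdot\frac{8d+2}{2+d+2d^2}\le2.$$
If $v\le1/2$, the first two terms in the bracket sum to at most $3/2$. If $v\ge1/2$, then $A\ge5/8$ and $\varrho\ge5/2$, so they sum to at most $8/3-3/4<2$. The bracket is thus at most $4$, and the second derivative is nonpositive. ∎

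## 6 Closed critical curves and examples

**Theorem D.** *Up to congruence, the closed critical curves of the total CR twist functional are the following.*

1. *For each rational number in $(-1/3,1/3)$, there is exactly one curve with constant twist for which $X/\varphi$ equals that number.*
2. *For each rational point $(\xi,\zeta)\in\Omega$, there is exactly one curve with nonconstant twist for which $\Theta=(\xi,\zeta)$. It is of type $\mathcal B_1'$, and its wave number is the least common denominator of $\zeta$ and $(1+3\xi+\zeta)/2$.*

*Proof.* Curves with constant twist are covered by Section 2.3 and Lemma 2.3. By Theorems A and B, a closed critical curve with nonconstant twist is of type $\mathcal B_1'$. The monodromy of a curve of this type is diagonalizable with eigenvalues $e^{2\pi iq_j}$, so it has finite order exactly when $\Theta$ is rational. Theorem C then gives the bijection. Finally, $M^n$ is central exactly when $n(q_2-q_3)$ and $n(q_1-q_3)$ are integers. ∎

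**Remark 6.1.** On $\mathcal B_1$ we have $-1/3<q_1<1/3$ and $-1<q_3<0$. Thus the quantum numbers $q_1,q_3$ of [5] determine a closed critical curve even when they are known only modulo $\mathbb Z$.

**Corollary 6.2.** *A closed critical curve with nonconstant twist and wave number $n$ exists if and only if $n\ge10$.*

*Proof.* For $v\le2/3$, (5.2) gives
$$\varphi^2-1\le\frac{v(2-3v)}{1+6v^2}<\frac{19}{81}.$$
For $v\ge2/3$ we have $d\ge v$, so $1-\varphi^2\le1/5$. Hence $\Phi<1/9$ everywhere. Since $n\zeta$ is a positive integer, $n\ge10$.

Conversely, substituting $d=\frac74v^2$ in $P_d(v)$ shows that $d\le\frac74v^2$. For $0.18\le v\le0.27$ this gives
$$\varphi^2-1\ge\frac{v(2-3v)}{1+7v^2}>\frac{21}{100}.$$
It also gives $X(0.18)<-0.138$, while $X(0.27)>-0.064$. Thus $\Phi>1/10$ on $[-0.138,-0.064]$, an interval of length greater than $1/15$.

Let $n\ge10$ and $\zeta=1/n$. The values of $\xi$ for which $n(1+3\xi+\zeta)/2$ is an integer form an arithmetic progression of step $2/(3n)\le1/15$. One of them lies in the interval above, and it yields a curve of wave number $n$. ∎

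**Example 6.3.** The last proof shows that $(-1/10,1/10)\in\Omega_-$. The corresponding closed critical curve has $(q_1,q_3)=(-1/10,-1/2)$ and the least possible wave number, $10$.

**Example 6.4.** The same proof shows that $(-2/15,3/35)\in\Omega_-$. Hence there is exactly one closed critical curve with $(q_1,q_3)=(-2/15,-10/21)$, and its wave number is $35$. These are the quantum numbers of the approximately closed curve that serves as the main example in [5].

## References

[1] Chicone C., The monotonicity of the period function for planar Hamiltonian vector fields, *J. Differential Equations* **69** (1987), 310–321.

[2] Langer J., Singer D.A., Knotted elastic curves in $\mathbb R^3$, *J. London Math. Soc.* **30** (1984), 512–520.

[3] Musso E., Integrability and closed spacelike extremals of conformal arclength in the Einstein universe, arXiv:2611.34354.

[4] Musso E., Nicolodi L., Quantization of the conformal arclength functional on space curves, *Comm. Anal. Geom.* **25** (2017), 209–242, arXiv:1501.04101.

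[5] Musso E., Nicolodi L., On the total CR twist of transversal curves in the 3-sphere, *SIGMA* **19** (2023), 101, 36 pages, arXiv:2307.04763.

[6] Musso E., Nicolodi L., Salis F., On the Cauchy–Riemann geometry of transversal curves in the 3-sphere, *J. Math. Phys. Anal. Geom.* **16** (2020), 312–363, arXiv:2004.11350.

[7] Musso E., Salis F., The Cauchy–Riemann strain functional for Legendrian curves in the 3-sphere, *Ann. Mat. Pura Appl.* **199** (2020), 2395–2434, arXiv:2003.01713.

[8] Schaaf R., A class of Hamiltonian systems with increasing periods, *J. Reine Angew. Math.* **363** (1985), 96–109.
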